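\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\tup}[1]{\langle #1\rangle^k}
\DeclareMathOperator{\ord}{ord}

\title[Sharp bounds for invariant chains of varieties]{Sharp stabilization bounds and algorithms for\\ permutation invariant chains of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant chain, chain stabilization, symmetric group, implicitization, valuation ring, \L ojasiewicz inequality.}

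\begin{document}

\begin{abstract}
We study the varieties obtained by evaluating fixed polynomials on all $k$-tuples of distinct columns of a $c\times n$ matrix. They are known to be cut out by finitely many equations up to symmetry, but the known proof gives no bound. We prove that equations in $O_c(kd^{\,c(c+2)})$ indices suffice, where $d$ is the degree in each column, and that this order is optimal. The bound holds in every characteristic and does not depend on the number of polynomials or parameters. In particular, the chain induced by any polynomial in $k$ variables stabilizes up to radical by the index $30kd^3$. We also give a linear-time membership algorithm and a \L ojasiewicz inequality that is uniform in $n$. The latter shows that a fixed power of the ideal of relations is integral over an ideal generated by finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

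A parametrized variety has finitely many defining equations, and elimination theory finds them. Applications in statistics and chemistry often produce a whole sequence of such varieties, one for each number $n$ of objects, with an action of the symmetric group $\symm_n$ on the $n$th. One would like to eliminate once, for a single $n=N$, and obtain equations for all later varieties by permuting indices. For this it is necessary to know that such an $N$ exists, and also how large it is.

Cohen's theorem \cite{Cohen, AH, HS} gives existence when each coordinate carries one index. With two or more indices, invariant chains of ideals need not stabilize. Aschenbrenner and Hillar \cite{AH} raised the stabilization problem for the kernels of the maps
\begin{equation}\label{induced}
x_{(u_1,\ldots,u_k)}\longmapsto f(t_{u_1},\ldots,t_{u_k}),
\end{equation}
where $f$ is a fixed polynomial and $u_1,\ldots,u_k$ are distinct. For a monomial $f$, Hillar and Mart\'in del Campo \cite{HM} proved that $N=2\deg f$ suffices once the variables are inverted. They turned this bound into an algorithm and asked for lower bounds. In this paper we treat arbitrary polynomials, invert nothing, and determine the optimal order of $N$ for stabilization up to radical.

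We first fix notation. Let $\K$ be a field and $[n]:=\{1,\ldots,n\}$. For a set $W$, let $\tup{W}$ be the set of $k$-tuples of distinct elements of $W$.

\begin{defn}
Let $k,c,d\geq1$. A \emph{system of type $(k,c,d)$} consists of polynomials
\[f_1,\ldots,f_m,\ q_1,\ldots,q_\ell\ \in\ \K[h,y_1,\ldots,y_k]\]
of degree at most $d$ in each $y_i$. Here each $y_i$ is a block of $c$ variables, and $h$ is any finite list of further variables, the \emph{parameters}. The $q_i$ are the \emph{constraints}, and $\ell=0$ is allowed.
\end{defn}

For $n\geq k$, take blocks $t_1,\ldots,t_n$ of $c$ variables, write $t_u:=(t_{u_1},\ldots,t_{u_k})$, and set
\[R_n:=\K[x_{a,u}: a\in[m],\ u\in\tup{[n]}],\qquad
T_n:=\K[h,t_1,\ldots,t_n]\big/\big\langle q_i(h,t_u): i\in[\ell],\ u\in\tup{[n]}\big\rangle.\]
Let $I_n$ be the kernel of the map $R_n\to T_n$ given by $x_{a,u}\mapsto f_a(h,t_u)$. Its zero set is the closure of the image of the variety $Y_n$ defined by the constraints. The ideals $I_k\subseteq I_{k+1}\subseteq\cdots$ form an \emph{invariant chain}: $\symm_nI_j\subseteq I_n$ for $j\leq n$. The chain of (\ref{induced}) is the case $c=m=1$ without parameters or constraints.

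Throughout the paper we put
\begin{equation}\label{constants}
r:=\binom{d+c}{c},\qquad s:=(k-1)(2r+1),\qquad M:=\binom{d^{c+1}+c}{c},\qquad N:=(2s+1)(M+1).
\end{equation}
For fixed $c$ we have $N=O(kd^{\,c(c+2)})$, and for $c=1$ we have $N\leq 30kd^3$. Our first main result is proved in Section \ref{stab}.

\begin{thm}\label{main}
For every system of type $(k,c,d)$ over any field,
\[\sqrt{\langle\symm_nI_N\rangle_{R_n}}=\sqrt{I_n}\qquad\text{for all } n\geq N.\]
\end{thm}

The bound does not involve $m$, $\ell$, the number of parameters, or the degrees in the parameters. Our second result shows that its order is optimal in $k$ and $d$ simultaneously, for each fixed $c$.

\begin{thm}\label{lower}
Let $\K$ be algebraically closed, $k\geq2$ and $d\geq 2(c+1)$. Put $w:=\big\lfloor\frac12\lfloor d/(c+1)\rfloor^c\big\rfloor$ and
\[n:=\binom{w+c+1}{c+1}\big((k-1)w+1\big).\]
There is a system of type $(k,c,d)$ without constraints such that $\sqrt{\langle\symm_nI_{n-1}\rangle_{R_n}}\neq\sqrt{I_n}$. Hence, in this range and for fixed $c$, the least bound valid for all systems of type $(k,c,d)$ is $\Theta(kd^{\,c(c+2)})$.
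\end{thm}

\begin{ex}\label{exintro}
The chirality varieties \cite{AH, Draisma} come from $f=\prod_{1\leq i<j\leq k}(y_i-y_j)$. By Theorem \ref{main}, in every characteristic they are cut out by equations involving at most $30k^4$ indices each.

For $f=y_1\cdots y_k$ with $k\geq2$, the theorem gives $30k$, and at least $2k$ indices are needed. Indeed, split $[2k]$ into two halves, and let $x_u$ be $1$ if $u$ enumerates one of the halves and $0$ otherwise. Deleting any index leaves a point of the image. However, $x$ violates the quadratic relation obtained by exchanging an index of one half with an index of the other. \qed
\end{ex}

Theorem \ref{main} reduces set-theoretic implicitization for all $n$ to ordinary elimination for $n\leq N$. Checking all the resulting equations at a point takes on the order of $n^N$ steps. The method of proof gives a much faster test.

\begin{thm}[Algorithm \ref{alg}]\label{algthm}
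Fix a system. Whether a given point is a zero of $I_n$ can be decided with $O(n^k)$ field operations and zero tests, which is linear in the number of coordinates.
\end{thm}

Our last theorem says that a point which nearly satisfies the equations of Theorem \ref{main} is near the image, uniformly in $n$. Suppose that $\K$ has an absolute value, and let $\|\cdot\|$ be the maximum norm. Fix a finite generating set $G$ of $I_N$ and put $\Delta(x):=\max\{|(\sigma g)(x)|: g\in G,\ \sigma\in\symm_n\}$.

\begin{thm}\label{loj}
Fix a system over an algebraically closed field with a nontrivial absolute value, such as $\mathbb C$. There is an integer $e\geq1$ with the following property. If $n\geq N$, $0<\varepsilon\leq\frac12$, $\|x\|\leq\varepsilon^{-1}$ and $\Delta(x)\leq\varepsilon^e$, then some $(h,t)\in Y_n$ satisfies $|f_a(h,t_u)-x_{a,u}|\leq\varepsilon$ for all $a$ and $u$.
\end{thm}

\begin{cor}\label{integral}
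Fix a system over an algebraically closed field of any characteristic. There is an integer $e$ such that $I_n^{\,e}$ lies in the integral closure of $\langle\symm_nI_N\rangle_{R_n}$ for all $n\geq N$.
\end{cor}

The closest earlier result is due to Draisma, Eggermont, Farooq and Meier \cite{DEFM}. Extending Draisma's work on the factor model \cite{Draisma}, they proved that some $N$ as in Theorem \ref{main} exists for each system, even over a Noetherian base ring. Their proof places the varieties inside a topologically Noetherian space, and it yields neither a bound nor a way to recognize that enough equations have been found. Our proof does not use Noetherianity up to symmetry.

More is known for monomial maps. Their kernels are finitely generated up to symmetry by a theorem of Draisma, Eggermont, Krone and Leykin \cite{DEKL}, and Krone \cite{Krone} showed how to compute equivariant Gr\"obner bases for them. Kahle, Krone and Leykin \cite{KKL} improved the Laurent bound of \cite{HM} and found sharp bounds for a single monomial with $k=2$.

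\begin{rem}
It is conjectured in \cite{DEFM} that the ideals $I_n$ themselves stabilize. We do not prove this. Our upper bounds concern radicals and integral closures. The lower bound of Theorem \ref{lower} does apply to the ideals as well.
\end{rem}

The proof of Theorem \ref{main} has two steps. We first realize a point of the closure over a valued field, and show that all but $(k-1)r$ of its columns lie in a lattice on which the parametrization is integral. This is a valuation-theoretic relative of the completion arguments in \cite{Draisma, DEFM}. It implies that each index of a minimal counterexample is separated from almost all the others by a polynomial of low degree. A rank argument, like the one behind the Helly theorem for hypersurfaces of Deza and Frankl \cite{DF}, then bounds the number of indices.

Section \ref{val} collects what we need about valued fields. Theorems \ref{main} and \ref{lower} are proved in Sections \ref{stab} and \ref{sharp}. Section \ref{algorithms} presents the algorithm, and Section \ref{metric} uses its analysis to prove Theorem \ref{loj} and Corollary \ref{integral}. Section \ref{open} lists some open problems.

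\section{Valuations and realizations}\label{val}

Kernels commute with field extensions, and field extensions are faithfully flat. We may therefore assume from now on that $\K$ is algebraically closed.

Let $L\supseteq\K$ be an algebraically closed field with a valuation ring $\OO$ such that $\K\subseteq\OO\neq L$. Write $\mm$ for the maximal ideal of $\OO$, $\kappa$ for the residue field, and $z\mapsto\bar z$ for the residue map. The field $\kappa$ is algebraically closed. If $L$ is the algebraic closure of $\K((\pi))$, then $\kappa=\K$. Another choice of $L$ is needed only in Section \ref{metric}.

We use Robinson's theorem \cite{Robinson} that an algebraically closed field with a nontrivial valuation is existentially closed. That is, a finite system of polynomial equations, inequations and valuation inequalities over it that is solvable in a valued extension field is solvable in the field itself.

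\begin{lem}\label{lift}
Let $Z$ be an irreducible affine variety over $L$, let $\psi:Z\to L^j$ be a morphism, and let $p\in\kappa^j$. Suppose that $\bar g(p)=0$ for every polynomial $g$ over $\OO$ with $g\circ\psi=0$. Then there is a point $z\in Z$ such that $\psi(z)$ lies in $\OO^j$ and has residue $p$.
\end{lem}

\begin{proof}
By hypothesis, the residue map extends to a homomorphism from $\OO[\psi_1,\ldots,\psi_j]\subseteq L(Z)$ onto $\kappa$ with $\psi_i\mapsto p_i$. Choose a valuation ring $\OO'$ of $L(Z)$ dominating the localization at its kernel. Then $\OO'\cap L=\OO$. Let $\tilde p_i\in\OO$ lift $p_i$. The generic point of $Z$ satisfies the equations of $Z$, and each $\psi_i-\tilde p_i$ has positive valuation there. By Robinson's theorem, some point of $Z$ over $L$ has the same property.
\end{proof}

Let $W$ be a set with at least $k$ elements. An \emph{array} on $W$ is a family $x=(x_{a,u})$ of elements of $\kappa$ indexed by $[m]\times\tup W$. For finite $W$, we call $x$ \emph{admissible} if it is a zero of $I_{|W|}$ when $W$ is identified with $[|W|]$. The choice of identification does not matter, and restrictions of admissible arrays are admissible. We only ever restrict to sets with at least $k$ elements.

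\begin{defn}
A \emph{realization} of an array $x$ on $W$ consists of values $h$ in $L$ for the parameters and points $t_j\in L^c$ for $j\in W$, such that for all $i$, $a$ and $u\in\tup W$,
\[q_i(h,t_u)=0,\qquad f_a(h,t_u)\in\OO,\qquad \overline{f_a(h,t_u)}=x_{a,u}.\]
\end{defn}

The next statement is the usual description of a closure by degenerations; compare \cite[Chapter 20]{BCS}.

\begin{prop}\label{real}
An array on a finite set is admissible if and only if it has a realization.
\end{prop}

\begin{proof}
Given a realization, every element of $I_n$ vanishes at $(f_a(h,t_u))$, and hence at its residue. Conversely, let $x$ be admissible. For some irreducible component $Y$ of $Y_n$, the array $x$ is a zero of the ideal $\mathfrak p\subseteq R_n$ of the image of $Y$. Let $g$ be a polynomial over $\OO$ that vanishes on the image of $Y(L)$. Write $g=\sum c_ig_i$ with $g_i\in R_n$ and with $c_i\in\OO$ linearly independent over $\K$. Evaluation on the image of $Y(\K)$ shows that each $g_i$ lies in $\mathfrak p$, so $\bar g(x)=0$. Now apply Lemma \ref{lift} to the irreducible variety $Y(L)$.
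\end{proof}

The \emph{degree} of a closed subset of affine space is the sum of the degrees of all its irreducible components. We use three standard facts \cite{Heintz}. The degree does not increase on intersecting with a linear subspace. It does not increase on passing to the closure of a linear image. Finally, a closed set of degree at most $\delta$ is the zero set of polynomials of degree at most $\delta$.

\begin{lem}\label{reduction}
If $V\subseteq L^j$ is closed of degree at most $\delta$, then $\{\bar z: z\in V\cap\OO^j\}$ is a closed subset of $\kappa^j$ of degree at most $\delta$.
\end{lem}

\begin{proof}
We may assume that $V$ is irreducible. Let $\mathcal V$ be its closure in $\mathbb P^j_{\OO}$. The graded pieces of the homogeneous coordinate ring of $\mathcal V$ are finitely generated torsion-free $\OO$-modules, so they are free. Thus the special and generic fibers have the same Hilbert polynomial. A nonempty special fiber of an irreducible scheme that is flat and of finite type over a valuation ring is equidimensional \cite[Tag 0B2J]{Stacks}. Hence the degrees of the components of the special fiber sum to at most $\deg V$. By Lemma \ref{lift}, the affine part of this fiber is the set in the statement.
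\end{proof}

\section{Chain stabilization}\label{stab}

\subsection{Extending a realization}\label{extending}
Fix an admissible array $x$ on a finite set $W$, together with a realization $(h,t)$. We describe a family of ways to add new indices.

Let $\nu:L^c\to L^r$ list all monomials of degree at most $d$, and put $v_j:=\nu(t_j)$. There are multilinear forms $F_a$ and $Q_i$ on $(L^r)^k$ such that
\[f_a(h,y_1,\ldots,y_k)=F_a(\nu(y_1),\ldots,\nu(y_k)),\qquad q_i(h,y_1,\ldots,y_k)=Q_i(\nu(y_1),\ldots,\nu(y_k)).\]

We choose disjoint sets $C_1,\ldots,C_k\subseteq W$ in turn. Let $\Lambda_i$ be the $\OO$-module spanned by the $v_j$ with $j\notin C_1\cup\cdots\cup C_{i-1}$. It is free of rank at most $r$. By Nakayama's lemma some of these generators form a basis, and we let $C_i$ be the set of their indices. Then $\Lambda_1\supseteq\cdots\supseteq\Lambda_k$. Put
\[\Lambda:=\Lambda_k,\qquad C:=C_1\cup\cdots\cup C_{k-1},\qquad \Omega:=\{y\in L^c:\nu(y)\in\Lambda\}.\]
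Thus $|C|\leq(k-1)r$, and $t_j\in\Omega$ for all $j\in W\setminus C$.

\begin{ex}
Let $f=y_1y_2$, let $W=[n]$ with $n\geq4$, and take distinct $a_2,\ldots,a_n\in\K$. Put $x_{(1,j)}=x_{(j,1)}=a_j$ and let all other entries be zero. This array is not in the image, but it is realized by $t_1=\pi^{-1}$ and $t_j=\pi a_j$ for $j\geq 2$. With $\nu(y)=(1,y)$ we may take $C=\{1,2\}$. Then $\Lambda=\OO\oplus\pi\OO$ and $\Omega=\pi\OO$. Any number of new columns may be chosen freely from $\Omega$, and all entries remain in $\OO$. \qed
\end{ex}

A \emph{mixed tuple} is a $k$-tuple of vectors in which some positions hold vectors $v_j$ with distinct indices $j\in W$. The remaining positions, called \emph{free}, hold arbitrary elements of $\Lambda$.

\begin{lem}\label{mixed}
On mixed tuples, each $F_a$ takes values in $\OO$ and each $Q_i$ vanishes.
\end{lem}

\begin{proof}
Suppose that $b$ positions are free. The indices in the other $k-b$ positions meet at most $k-b$ of the sets $C_1,\ldots,C_k$. We can therefore assign to the free positions distinct sets $C_i$ that contain none of those indices. Since $\Lambda\subseteq\Lambda_i$, a free entry with assigned set $C_i$ is an $\OO$-linear combination of the $v_j$ with $j\in C_i$. Expanding all free entries in this way leaves only tuples $(v_{u_1},\ldots,v_{u_k})$ with $u\in\tup W$. For these, the assertion is part of the definition of a realization.
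\end{proof}

A \emph{context} in $W$ is a pair $\gamma=(a,u)$, where $a\in[m]$ and $u$ is a $k$-tuple with one blank entry and $k-1$ distinct entries from $W$. Let $\Gamma$ be the set of contexts in $W$. If the index $j$ does not occur in $\gamma$, we write $x_\gamma(j)$ for the entry of the array obtained by putting $j$ in the blank. Likewise, $f_\gamma(y)$ is $f_a(h,t_u)$ with $y$ in the blank position, and $F_\gamma(z)$ is $F_a(v_{u_1},\ldots,v_{u_k})$ with $z$ in the blank position. By Lemma \ref{mixed} we may define
\[\lambda:\Lambda\to\kappa^\Gamma,\qquad z\mapsto\big(\overline{F_\gamma(z)}\big)_{\gamma\in\Gamma}.\]
Its image $E$ is a linear subspace of dimension at most $r$. Let $S^\circ:=\lambda(\nu(\Omega))$, and let $S\subseteq E$ be its Zariski closure. Note that
\begin{equation}\label{slices}
\lambda(v_j)\in S\quad\text{and}\quad\lambda(v_j)_\gamma=x_\gamma(j)\qquad\text{if } j\in W\setminus C \text{ and $j$ does not occur in } \gamma.
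\end{equation}

\begin{lem}\label{degree}
The set $S^\circ$ is constructible, and $S$ has degree at most $d^c$.
\end{lem}

\begin{proof}
The affine Veronese variety $\nu(L^c)$ has degree $d^c$, so its intersection $V$ with the $L$-span of $\Lambda$ has degree at most $d^c$. Apply Lemma \ref{reduction} to $V$, in the coordinates given by a basis of $\Lambda$. It shows that the image of $\nu(\Omega)=V\cap\Lambda$ in $\Lambda/\mm\Lambda$ is closed of degree at most $d^c$. The set $S^\circ$ is a linear image of this closed set.
\end{proof}

Let $J$ be a set disjoint from $W$, and let $p=(p_j)_{j\in J}\in E^J$. Put $z_j:=v_j$ for $j\in W$, and choose $z_j\in\Lambda$ with $\lambda(z_j)=p_j$ for $j\in J$. Define an array $\Phi(p)$ on $W\cup J$ by
\[\Phi(p)_{a,u}:=\overline{F_a(z_{u_1},\ldots,z_{u_k})}.\]
It restricts to $x$ on $W$, and $\Phi(p)_\gamma(j)=(p_j)_\gamma$ for $j\in J$ and $\gamma\in\Gamma$.

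\begin{prop}\label{extend}
The array $\Phi(p)$ does not depend on the choice of the $z_j$. Its entry at $(a,u)$ is multilinear in those $p_j$ for which $j$ occurs in $u$. If $J$ is finite and $p\in S^J$, then $\Phi(p)$ is admissible.
\end{prop}

\begin{proof}
Consider a mixed tuple with a free entry $z\in\ker\lambda$. Expand its other free entries as in the proof of Lemma \ref{mixed}. The value of $F_a$ becomes an $\OO$-linear combination of the elements $F_\gamma(z)$, so it lies in $\mm$. This proves the first assertion, and the second follows from the multilinearity of $F_a$.

If $p\in(S^\circ)^J$, we can take $z_j=\nu(t_j)$ with $t_j\in\Omega$ for $j\in J$. By Lemma \ref{mixed} this gives a realization of $\Phi(p)$. Admissibility of $\Phi(p)$ is a closed condition on $p\in E^J$, so it holds on all of $S^J$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A \emph{test} is a polynomial $g$ over $\kappa$, of degree at most $d^c$, in variables $X_\gamma$ indexed by contexts. Its \emph{support} is the set of indices that occur in the contexts it uses. Given an array $x$ and an index $j$ outside the support, we write $g(j)$ for the value of $g$ at $X_\gamma=x_\gamma(j)$.

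\begin{lem}\label{isolate}
Let $x$ be an array on $W\cup\{b\}$, where $b\notin W$ and $x|_W$ is admissible. Construct $S$ from a realization of $x|_W$, and suppose that $p_b:=(x_\gamma(b))_{\gamma\in\Gamma}$ is not in $S$. Then there are a set $D\subseteq W$ with $|D|\leq s$ and a test $g$ with support in $D$, such that $g(b)\neq0$ and $g(j)=0$ for all $j\in W\setminus D$.
\end{lem}

\begin{proof}
Choose at most $r$ coordinates of $\kappa^\Gamma$ that restrict to a basis of $E^*$. On $E$, each other coordinate is a linear combination of these. If $p_b\notin E$, then one of these linear relations fails at $p_b$. If $p_b\in E$, then by Lemma \ref{degree} some polynomial of degree at most $d^c$ in the chosen coordinates vanishes on $S$ but not at $p_b$.

In both cases we have a test $g$ that uses at most $r+1$ contexts, vanishes on $S$, and has $g(b)\neq0$. Let $D$ be the union of $C$ and the support of $g$. Then $|D|\leq(k-1)r+(k-1)(r+1)=s$, and (\ref{slices}) gives $g(j)=0$ for $j\in W\setminus D$.
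\end{proof}

\begin{lem}\label{rank}
Let $x$ be an admissible array on a finite set $W$, and let $B\subseteq W$. If $g_b$, for $b\in B$, are tests with supports in $W\setminus B$, then the matrix $(g_b(j))_{b,j\in B}$ has rank at most $M$.
\end{lem}

\begin{proof}
Choose a realization $(h,t)$ of $x$. Lift the coefficients of $g_b$ to $\OO$ and substitute $X_\gamma=f_\gamma(y)$. This gives a polynomial $G_b\in L[y]$ of degree at most $d^{c+1}$ in $c$ variables. Such polynomials form a space of dimension $M$, so the matrix $(G_b(t_j))_{b,j\in B}$ has rank at most $M$. Its entries lie in $\OO$, and its residue is $(g_b(j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call an array on $[n]$, with $n>k$, an \emph{obstruction} if it is not admissible but all its restrictions to $n-1$ indices are. We show that every obstruction has $n\leq N$. It follows that an array on at least $N$ indices is admissible whenever all its restrictions to $N$ indices are. The theorem then follows from the Nullstellensatz.

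Let $x$ be an obstruction, and let $b\in[n]$. Choose a realization of the restriction of $x$ to $W=[n]\setminus\{b\}$. If $p_b$ were in $S$, then $x=\Phi(p_b)$ would be admissible by Proposition \ref{extend}. So Lemma \ref{isolate} applies, and it gives a set $D_b$ and a test $g_b$.

Form a graph on $[n]$ by joining each $b$ to the elements of $D_b$. A subgraph with $i$ vertices has at most $si$ edges, so it has a vertex of degree at most $2s$. The graph can therefore be properly colored with $2s+1$ colors. Let $B$ be a color class with $|B|\geq n/(2s+1)$. For $b\in B$, the set $D_b$ is disjoint from $B$. Hence the matrix $(g_b(j))_{b,j\in B}$ is defined, and it is diagonal with nonzero diagonal entries.

Pick $b_0\in B$. The restriction of $x$ to $[n]\setminus\{b_0\}$ is admissible, and this set contains the supports of the tests $g_b$ for $b\in B$. Lemma \ref{rank}, applied to $B\setminus\{b_0\}$, gives $|B|-1\leq M$. Thus $n\leq(2s+1)(M+1)=N$.
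\end{proof}

\section{Chains that stabilize late}\label{sharp}

We construct an obstruction that accounts for both factors of $N$. Each index is assigned a point of a fixed configuration in $\K^{c+1}$. A realization can cover all points of the configuration but one by hyperplanes, and it has room for only $(k-1)w$ indices at the remaining point.

\begin{proof}[Proof of Theorem \ref{lower}]
We take $\kappa=\K$. Choose $w+c+1$ affine hyperplanes in $\K^{c+1}$ such that any $c+1$ of them meet in a single point and no $c+2$ meet. Let $\Sigma$ be the set of these $\binom{w+c+1}{c+1}$ intersection points. For each $P\in\Sigma$, exactly $w$ of the hyperplanes miss $P$, and these $w$ hyperplanes cover $\Sigma\setminus\{P\}$.

Choose $A\subseteq\K$ with $|A|=\lfloor d/(c+1)\rfloor$, and $B\subseteq A^c$ with $|B|=w$. Then $|A^c\setminus B|\geq w$. For $P\in\Sigma$ and $\alpha\in A^c$, choose affine maps $\psi_{P,\alpha}:\K^c\to\K^{c+1}$ as follows. If $\alpha\in B$, then $\psi_{P,\alpha}$ is constant with value $P$. If $\alpha\notin B$, then $\psi_{P,\alpha}$ parametrizes one of the $w$ hyperplanes that miss $P$, and each of these hyperplanes occurs for some $\alpha$.

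Choose distinct elements $z_P\in\K$ for $P\in\Sigma$. Let $\rho(z):=\prod_P(z-z_P)$, and let $\mu_P(z)$ be the Lagrange polynomials of the nodes $z_P$. For a block $y$ of $c$ variables, let $\chi_\alpha(y)$ be the Lagrange polynomials of the grid $A^c$. Let $\theta(y)$ be the vector obtained by applying the polynomial $\prod_{a\in A}(X-a)$ to each coordinate of $y$.

The parameters of our system are $h=(\epsilon,\eta,z)$. Its polynomials $f_a$ are the components of
\begin{gather}
\epsilon,\qquad \epsilon\eta-1,\qquad \eta\rho(z),\qquad \eta\theta(y_1),\label{g1}\\
\chi_\beta(y_1)\cdots\chi_\beta(y_k)\qquad(\beta\in B),\label{g2}\\
\Psi(y_1):=\sum_{P\in\Sigma}\ \sum_{\alpha\in A^c}\mu_P(z)\,\chi_\alpha(y_1)\,\psi_{P,\alpha}\big(\eta^2\theta(y_1)\big).\label{g3}
\end{gather}
Their degree in each block is at most $c(|A|-1)+|A|\leq d$.

Suppose that all the quantities (\ref{g1}) lie in $\mm$ at some point $(h,y_1)$ over $L$. Then $\eta^{-1}\in\mm$. Moreover, there are unique $P\in\Sigma$ and $\alpha\in A^c$ such that $z-z_P$ and the coordinates of $y_1-\alpha$ lie in $\eta^{-1}\mm$. Modulo $\eta^{-1}\mm$, the product $\mu_{P'}(z)\chi_{\alpha'}(y_1)$ is then $1$ for $(P',\alpha')=(P,\alpha)$ and $0$ otherwise. The coordinates of each $\psi_{P',\alpha'}(\eta^2\theta(y_1))$ lie in $\eta\OO$. Therefore
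\begin{equation}\label{congr}
\Psi(y_1)-\psi_{P,\alpha}\big(\eta^2\theta(y_1)\big)\in\mm^{\oplus(c+1)}.
\end{equation}

Take $(k-1)w+1$ indices of \emph{color} $P$ for each $P\in\Sigma$, which makes $n$ indices in all. Let $x$ be the array whose entries at $u$ are zero for (\ref{g1}) and (\ref{g2}), and equal to the color of $u_1$ for (\ref{g3}). We claim that $x$ is an obstruction.

Suppose that $x$ has a realization. The value of $z$ determines a point $P\in\Sigma$, and each $t_j$ has a residue $\alpha_j\in A^c$. Let $j$ have color $P$. If $\alpha_j\notin B$, then by (\ref{congr}) the residue $P$ of $\Psi(t_j)$ lies on a hyperplane that misses $P$, which is absurd. So $\alpha_j\in B$ for all $(k-1)w+1$ indices of color $P$, and $k$ of them share a residue $\beta\in B$. At these $k$ indices, (\ref{g2}) has residue $1$. This is a contradiction, so $x$ is not admissible.

Now delete one index, of color $P$ say. Take $0\neq\epsilon\in\mm$, $\eta=\epsilon^{-1}$ and $z=z_P$. For the remaining indices of color $P$, take $t_j\in B$, using each element $k-1$ times. For an index $j$ of color $P'\neq P$, choose $\alpha\notin B$ and $\xi\in\K^c$ with $\psi_{P,\alpha}(\xi)=P'$, and put
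\[t_j:=\alpha+\epsilon^2\,\theta'(\alpha)^{-1}\xi.\]
Here the Jacobian $\theta'(\alpha)$ is an invertible diagonal matrix, and $\eta^2\theta(t_j)$ has residue $\xi$. The quantities (\ref{g1}) and (\ref{g2}) lie in $\mm$, and by (\ref{congr}) the residue of each $\Psi(t_j)$ is the color of $j$. So the restricted array has a realization.

Thus $x$ is a zero of $\symm_nI_{n-1}$ but not of $I_n$. Finally, $n\geq(k-1)w^{c+2}/(c+1)!$, and $w$ has order $d^c$ for fixed $c$. Together with Theorem \ref{main}, this proves the last assertion.
\end{proof}

\section{Algorithms}\label{algorithms}

The proof of Theorem \ref{main} starts from a minimal counterexample. To obtain an algorithm, we instead grow a set of indices of bounded size that controls the whole array, much as Clarkson's method \cite{Clarkson} collects violated constraints in linear programming. In this section $x$ is an array on a set $U$, possibly infinite. We also use $u$ to denote the set of entries of a tuple $u$.

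\begin{defn}
Let $W\subseteq U$ be finite with $|W|\geq k$. A tuple $u\in\tup U$ is \emph{active} for $W$ if there are an index $b\in u\setminus W$, a set $D\subseteq W$ with $|D|\leq s$, and a test $g$ with support in $D\cup(u\setminus(W\cup\{b\}))$, such that
\[g(b)\neq0\qquad\text{and}\qquad g(j)=0\quad\text{for all } j\in W\setminus D.\]
\end{defn}

\begin{prop}\label{inactive}
Suppose that $x|_W$ is admissible and that no tuple is active for $W$. Apply the construction of Section \ref{extending} to a realization of $x|_W$, and put $p_j:=(x_\gamma(j))_{\gamma\in\Gamma}$ for $j\in U\setminus W$. Then every $p_j$ lies in $S$, and $x=\Phi(p)$. In particular, $x$ is admissible if $U$ is finite.
\end{prop}

\begin{proof}
If $p_b\notin S$, then every tuple containing $b$ is active, by Lemma \ref{isolate}. So every $p_j$ lies in $S$.

Suppose that $x$ and $\Phi(p)$ differ at $(a,u)$, and choose this entry with $|u\setminus W|$ minimal. Pick $b\in u\setminus W$, and let $\gamma_0$ be the context in $U$ obtained by replacing $b$ with the blank. With the other $p_j$ held fixed, we have $\Phi(p)_{a,u}=\varphi(p_b)$ for a linear form $\varphi$ on $E$. Write $\varphi=\sum c_\gamma X_\gamma$ on $E$, using at most $r$ contexts $\gamma\in\Gamma$. Put
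\[g:=X_{\gamma_0}-\sum c_\gamma X_\gamma.\]
Then $g(b)=x_{a,u}-\Phi(p)_{a,u}\neq0$.

Let $D$ consist of $C$, the indices occurring in these contexts $\gamma$, and $u\cap W$. Then $|D|\leq 2(k-1)r+(k-1)=s$. For $j\in W\setminus D$ we have $v_j\in\Lambda$, and
\[x_{\gamma_0}(j)=\Phi(p)_{\gamma_0}(j)=\varphi(\lambda(v_j))=\sum c_\gamma x_\gamma(j).\]
The three equalities hold by minimality, by the definition of $\Phi$, and by (\ref{slices}). So $g(j)=0$ and $u$ is active, a contradiction. The last assertion follows from Proposition \ref{extend}.
\end{proof}

\begin{prop}\label{terminate}
Suppose that all restrictions of $x$ to finite sets are admissible. Let $W_0\subset\cdots\subset W_l$ be such that each $W_{i+1}$ is the union of $W_i$ and a tuple that is active for $W_i$. Then $l\leq(s+1)M$.
\end{prop}

\begin{proof}
Let $b_i$, $D_i$ and $g_i$ witness the step from $W_i$ to $W_{i+1}$. Color $b_0,b_1,\ldots,b_{l-1}$ in this order with $s+1$ colors, giving $b_i$ a color different from those of the $b_j\in D_i$. Let $B$ be a color class with $|B|\geq l/(s+1)$.

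The only $b_j$ in $W_{i+1}\setminus W_i$ is $b_i$. Hence for $b_i\in B$ the support of $g_i$ is disjoint from $B$. Also $g_i(b_j)=0$ if $b_i,b_j\in B$ and $j<i$. So the matrix $(g_i(b_j))$ on $B$ is triangular with nonzero diagonal entries. Lemma \ref{rank}, applied to $x|_{W_l}$, gives $|B|\leq M$.
\end{proof}

\begin{algorithm}[ht]
\caption{Membership in the zero set of $I_n$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE an array $x$ on $[n]$
\ENSURE whether $x$ is a zero of $I_n$
\STATE $W:=[k]$
\FOR{$i$ from $0$ to $(s+1)M$}
\IF{some $u\in\tup{[n]}$ is active for $W$}
\STATE $W:=W\cup u$
\ELSE
\RETURN whether $x|_W$ is admissible
\ENDIF
\ENDFOR
\RETURN false
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{algthm}]
Algorithm \ref{alg} is correct by Propositions \ref{inactive} and \ref{terminate}. The size of $W$ never exceeds $n_0:=k((s+1)M+2)$. So admissibility of $x|_W$ is checked in constant time from generators of $I_k,\ldots,I_{n_0}$, which are found once by elimination.

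To decide whether $u$ is active, we run through the boundedly many choices of $b$ and $D$. For each choice, the conditions $g(j)=0$ are linear in the boundedly many coefficients of $g$, and we check whether they force $g(b)=0$. This takes a bounded number of operations in the field generated by the entries of $x$. There are at most $n^k$ tuples, and each is examined at most $(s+1)M+1$ times.
\end{proof}

\section{Uniform approximation and integral closure}\label{metric}

Proposition \ref{inactive} describes all indices outside $W$ at once, so errors do not accumulate as indices are added. We make use of this in an ultrapower, with the valuation of Lightstone and Robinson \cite{LR}.

\begin{proof}[Proof of Theorem \ref{loj}]
Suppose that the theorem is false. For each $i\geq1$, choose a counterexample $(n_i,\varepsilon_i,x^i)$ for $e=i^2$, and put $\eta_i:=\varepsilon_i^{\,i}$. Then
\[\eta_i\leq2^{-i},\qquad \|x^i\|\leq\eta_i^{-1},\qquad \Delta(x^i)\leq\eta_i^{\,i},\]
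and no point of the image of $Y_{n_i}$ is within $\eta_i$ of $x^i$.

Fix a nonprincipal ultrafilter. Let $L$ be the ultrapower of $\K$, and let $U$ be the ultraproduct of the sets $[n_i]$. The $\eta_i$ define a positive infinitesimal $\eta$, and the $x^i$ define an internal family $x$ of elements of $L$ indexed by $[m]\times\tup U$. Put
\[\OO:=\{z\in L:|z|\leq\eta^{-\rho}\text{ for some }\rho\in\N\},\qquad
\mm:=\{z\in L:|z|\leq\eta^{\rho}\text{ for all }\rho\in\N\}.\]
Then $\OO$ is a valuation ring with maximal ideal $\mm$, and $\K\subseteq\OO\neq L$. So the previous sections apply. For $z\in\OO\setminus\mm$, let $|\bar z|_\kappa:=2^{-\omega}$, where $\omega$ is the standard part of $\log|z|/\log\eta$. This defines an ultrametric absolute value on $\kappa$, because $\log2/\log\eta$ is infinitesimal. It is nontrivial, because $|\K^\times|$ is dense in $\mathbb R_{>0}$.

The entries of $x$ lie in $\OO$. By the bound on $\Delta$, the restrictions of the residue array $\bar x$ to $N$ indices are admissible. By Theorem \ref{main}, so are all its finite restrictions. By Proposition \ref{terminate}, there is a finite set $W\subseteq U$ for which no tuple is active. Choose a realization $(h,(t_j)_{j\in W})$ of $\bar x|_W$ in $L$. Proposition \ref{inactive} gives $\bar x=\Phi(p)$ with all $p_j\in S$. Moreover $\|p_j\|_\kappa\leq2$.

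The entries of $\Phi(p)$ are values of finitely many multilinear forms on $E$, one for each $a$ and each way of placing indices from $W$ in some of the $k$ positions. These forms are uniformly continuous on bounded sets. So there is a $\tau\in\N$ such that for $p'\in E^{U\setminus W}$,
\begin{equation}\label{cont}
\|p'_j-p_j\|_\kappa\leq2^{-\tau}\text{ for all }j\quad\Longrightarrow\quad
|\Phi(p')_{a,u}-\bar x_{a,u}|_\kappa<\tfrac12\text{ for all }a,u.
\end{equation}

Next, $S^\circ$ is dense in $S$ for the metric topology. Indeed, by Lemma \ref{degree} it contains a nonempty Zariski open subset of each component of $S$. Given a point of a component, choose a valuation of its function field that is trivial on $\kappa$, is centered at the point, and has residue field $\kappa$. Compose it with the valuation of $\kappa$. The generic point is then infinitesimally close to the given point, and Robinson's theorem for $\kappa$ yields points of the open subset arbitrarily close to it.

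Consequently, for each $j\in U\setminus W$ there is a $y\in\Omega$ such that
\begin{equation}\label{near}
|f_\gamma(y)-x_\gamma(j)|\leq\eta^\tau\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
We must choose these points internally. Fix a basis of $\Lambda$. For $\rho\in\N$, let $\Lambda^{(\rho)}$ be the set of linear combinations of this basis with coefficients of absolute value at most $\eta^{-\rho}$. Let $U_\rho$ be the set of $j\in U\setminus W$ for which (\ref{near}) has a solution with $\nu(y)\in\Lambda^{(\rho)}$. The sets $U_\rho$ are internal and increasing, and their union is the internal set $U\setminus W$. By countable saturation, $U_\rho=U\setminus W$ for some $\rho$. We can therefore choose an internal family $(t_j)_{j\in U\setminus W}$ of points of $\Omega$ satisfying (\ref{near}).

By Lemma \ref{mixed}, the internal point $(h,(t_j)_{j\in U})$ satisfies all constraints, and each $f_a(h,t_u)$ lies in $\OO$. The residues of these values form the array $\Phi(p')$, where $p'_j=\lambda(\nu(t_j))$. By (\ref{near}) and (\ref{cont}), we have $|f_a(h,t_u)-x_{a,u}|\leq\eta$ for all $a$ and $u$. By \L o\'s's theorem, for some $i$ a point of the image of $Y_{n_i}$ is within $\eta_i$ of $x^i$. This is a contradiction.
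\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
Put $J:=\langle\symm_nI_N\rangle_{R_n}$. We use the valuative criterion in the following form: a polynomial $g$ is integral over $J$ if $\ord g(x)\geq\ord J(x)$ for every point $x$ with coordinates in $\K[[\pi]]$. This is clear for $J=0$. Otherwise, a polynomial that is not integral over $J$ vanishes to lower order than $J$ along some prime divisor of the normalized blow-up \cite[Chapter 10]{SH}, and one takes an arc transversal to that divisor at a general point.

Apply Theorem \ref{loj} over the algebraic closure of $\K((\pi))$, with $|\pi|=\frac12$ and with $G$ defined over $\K$. Let $e$ be the resulting integer. Let $x$ have coordinates in $\K[[\pi]]$, and let $j$ be any positive integer with $j\leq\ord J(x)$. Substituting $\pi^e$ for $\pi$ gives a point $x'$ with $\|x'\|\leq1$ and $\Delta(x')\leq2^{-je}$. So $I_n$ has a zero within $2^{-j}$ of $x'$. By the ultrametric inequality, $|g(x')|\leq2^{-j}$ for every $g\in I_n\subseteq R_n$. This says that $e\cdot\ord g(x)\geq j$. Hence $\ord I_n^{\,e}(x)\geq\ord J(x)$ for all $x$, as required.
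\end{proof}

\section{Open problems}\label{open}

The systems of Section \ref{sharp} have three parameters and several polynomials. For a single polynomial, Example \ref{exintro} shows that linear growth in $k$ is necessary, but the dependence on $d$ may be better than cubic.

\begin{prob}
What is the optimal order in $d$ of the bound in Theorem \ref{main} for the chains (\ref{induced})?
\end{prob}

The exponent $e$ comes from a compactness argument, and we have no estimate for it.

\begin{prob}
Find an explicit exponent in Corollary \ref{integral}. Can one take $e=1$ after enlarging $N$?
\end{prob}

Finally, our tests detect only closed conditions.

\begin{prob}
Over an algebraically closed field, is membership in the image of $Y_n$ itself decided by restrictions to a bounded number of indices?
\end{prob}

\end{document}
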